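\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{corollary-intro}[theorem-intro]{Corollary}
\newtheorem{problem-intro}[theorem-intro]{Problem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\id{{\mathrm{id}}}
\newcommand\Acal{{\mathcal A}}
\newcommand\Bcal{{\mathcal B}}
\newcommand\Dcal{{\mathcal D}}
\newcommand\Gcal{{\mathcal G}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Scal{{\mathcal S}}
\newcommand\Aut{{\mathrm{Aut}}}
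\newcommand\SAut{{\mathrm{SAut}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{M}

\title{On the maximal closed subgroups of $\Aut(\A^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Furter and Poloni, the triangular subgroup is a maximal closed subgroup of $\Aut(\A^2_{\C})$. We prove that a single translation already accounts for this: a closed subgroup containing a nontrivial translation is conjugate to a group of affine or of triangular automorphisms, or it contains all automorphisms of Jacobian determinant $1$. More precisely, a solvable subgroup can play the role of the translation if and only if it has no finite orbit in the plane. We then show that the maximal closed subgroups listed by Furter and Poloni are, up to conjugacy, exactly those containing the dilatations $(tx,y)$, and that this list is incomplete: there are infinitely many conjugacy classes of maximal closed subgroups acting infinitely transitively on the plane.
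\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This paper deals with the closed subgroups of the ind-group $\Aut(\A^2_{\C})$ of polynomial automorphisms of the complex affine plane. Let $\Acal_2$, $\Bcal_2$ and $\SAut(\A^2_{\C})$ be the subgroups of affine automorphisms, of triangular automorphisms, and of automorphisms of Jacobian determinant $1$. Furter and Poloni proved that $\Bcal_2$ is a maximal closed subgroup \cite[Theorem 1(2)]{FP}. We determine exactly how much of $\Bcal_2$ is needed for such a rigidity statement.

\begin{theorem-intro}\label{main-theorem}
Let $\Gamma$ be a solvable subgroup of $\Aut(\A^2_{\C})$, for instance any subgroup of $\Bcal_2$. The following assertions are equivalent.
\begin{enumerate}
\item The group $\Gamma$ has no finite orbit in $\A^2_{\C}$.
\item Every closed subgroup containing $\Gamma$ is conjugate to a subgroup of $\Acal_2$ or of $\Bcal_2$, or contains $\SAut(\A^2_{\C})$.
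\item Every maximal closed subgroup containing $\Gamma$ is conjugate to $\Acal_2$ or to $\Bcal_2$.
\end{enumerate}
\end{theorem-intro}

The group $\Gamma$ need not be closed or connected, and it may be cyclic. Recall that a \emph{H\'enon automorphism} is one that is not conjugate to an element of $\Bcal_2$.

\begin{corollary-intro}\label{cor:two-elements}
A closed subgroup of $\Aut(\A^2_{\C})$ contains $\SAut(\A^2_{\C})$ if and only if it contains a H\'enon automorphism and an automorphism without periodic point. For example, $(x+1,y)$ and $(y,2x+y^2)$ generate a dense subgroup of $\Aut(\A^2_{\C})$.
\end{corollary-intro}

Theorem~\ref{main-theorem} implies both the maximality of $\Bcal_2$ and that of $\Acal_2$, which is due to Edo \cite{Edo} (see Remark~\ref{rem:recover}). As in \cite{FP} and \cite{Edo}, new elements of a closed subgroup are obtained as limits. Leading parts of locally nilpotent derivations, which we use for that purpose, also appear in the work of Arzhantsev, Kuyumzhiyan and Zaidenberg \cite{AKZ}. The results of \cite{FP} on Borel subgroups have been developed in \cite{RUS,CKRS}; we do not pursue that direction here.

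Furter and Poloni also asked for a description of all maximal closed subgroups \cite[Question 3.25]{FP}. In dimension two, their list of examples consists of $\Acal_2$, $\Bcal_2$ and the stabilizers $\Stab(\Delta)$ of the nonempty finite subsets $\Delta\subset\A^2_{\C}$. If Theorem~\ref{main-theorem} held without the solvability assumption, this list would be complete up to conjugacy. Our second result characterizes the list and shows that it is not complete.

\begin{theorem-intro}\label{second-theorem}\hfill
\begin{enumerate}
\item A maximal closed subgroup of $\Aut(\A^2_{\C})$ is conjugate to $\Acal_2$, to $\Bcal_2$ or to some $\Stab(\Delta)$ if and only if it contains a conjugate of the group $\Dcal=\{(tx,y)\mid t\in\C^*\}$.
\item There exist pairwise non-conjugate closed subgroups $\Mcal_{n,k}$ of $\Aut(\A^2_{\C})$, for $n\geq3$ and $k\geq1$, which are maximal among all proper subgroups and which act infinitely transitively on $\A^2_{\C}$. None of them is conjugate to a group listed in $(1)$.
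\end{enumerate}
\end{theorem-intro}

The group $\Mcal_{n,k}$ is the stabilizer of a set of $k$ isospectrality classes of pairs of $n\times n$ matrices (see Definition~\ref{def:isospectral}). The construction is inspired by the action of $\SAut(\A^2_{\C})$ on the Calogero--Moser spaces, studied by Berest and Wilson \cite{BW}. Berest, Eshmatov and Eshmatov \cite{BEE} proved that this action is doubly transitive, so that its stabilizers are maximal subgroups of $\SAut(\A^2_{\C})$, and Kuyumzhiyan \cite{Kuy} proved that it is infinitely transitive. We borrow her interpolation argument. Two further points have to be settled in our situation. The stabilizers must contain elements of every Jacobian determinant, which requires other pairs of matrices. They must also be closed in $\Aut(\A^2_{\C})$, whereas the ind-structure used in \cite{BEE} is a different one, coming from the free associative algebra.

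We do not obtain a classification of all maximal closed subgroups, and we leave the following problem open.

\begin{problem-intro}
Decide whether every maximal closed subgroup of $\Aut(\A^2_{\C})$, other than the conjugates of $\Acal_2$ and $\Bcal_2$, is the stabilizer of a finite set of isospectrality classes.
\end{problem-intro}

Section~\ref{section:preliminaries} fixes the notation and collects what we need about the amalgamated structure of $\Aut(\A^2_{\C})$. In Section~\ref{section:rigidity}, we prove Theorem~\ref{main-theorem}, Corollary~\ref{cor:two-elements} and the first statement of Theorem~\ref{second-theorem}. The groups $\Mcal_{n,k}$ are constructed in Section~\ref{section:new}.


\section{Preliminaries: flows and reduced expressions}\label{section:preliminaries}

We write $\Gcal=\Aut(\A^2_{\C})$ and $\Scal=\SAut(\A^2_{\C})$. An automorphism is given by its two components, $f=(f_1,f_2)$, and
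\[\Bcal_2=\{(ax+p(y),by+c)\mid a,b\in\C^*,\ c\in\C,\ p\in\C[y]\}=\{f\in\Gcal\mid f_2\in\C[y]\}.\]

\subsection{Closed subgroups and flows}

The automorphisms of degree at most $d$ form an algebraic variety $\Gcal_{\leq d}$, and a subset of $\Gcal$ is \emph{closed} if it meets each $\Gcal_{\leq d}$ in a Zariski closed set. Composition and inversion are morphisms of ind-varieties (see \cite[Section 2]{FP}). A \emph{maximal closed subgroup} is a maximal element among the proper closed subgroups. The following principle is immediate from the definition.

\begin{lemma}\label{lem:limit}
Let $H\subseteq\Gcal$ be closed and let $f_s$ be a pair of elements of $\C[s,x,y]$. If $f_0\in\Gcal$ and if $f_s\in H$ for all but finitely many $s\in\C$, then $f_0\in H$.
\end{lemma}

For $h\in\C[x,y]$, consider the derivation $D_h=\frac{\partial h}{\partial y}\partial_x-\frac{\partial h}{\partial x}\partial_y$. When it is locally nilpotent, we set $\Phi_h=(e^{D_h}x,e^{D_h}y)\in\Scal$. For example,
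\[\Phi_{q(y)}=(x+q'(y),y)\quad\text{and}\quad\Phi_{q(x)}=(x,y-q'(x)).\]
Since $D_h(F)=\Jac(F,h)$, the chain rule gives, for all $g\in\Gcal$,
\begin{equation}\label{eq:conjugation}
D_{h\circ g}=\Jac(g)\,g^*D_h\,(g^*)^{-1}\quad\text{and}\quad g^{-1}\circ\Phi_h\circ g=\Phi_{(h\circ g)/\Jac(g)}.
\end{equation}

\begin{notation}
Given a closed subgroup $H$ of $\Gcal$, we set
\begin{align*}
N(H)&=\{h\in\C[x,y]\mid D_h\text{ is locally nilpotent and }\Phi_{th}\in H\text{ for all }t\in\C\},\\
W(H)&=\{w\in\C[y]\mid (x+w(y),y)\in H\}.
\end{align*}
\end{notation}

The additive group $W(H)$ is a vector space, because $\Z$ is Zariski dense in $\C$. Hence a polynomial $q\in\C[y]$ belongs to $N(H)$ if and only if $q'\in W(H)$. The set $N(H)$ is stable under $h\mapsto ah+b$ for $a,b\in\C$, and \eqref{eq:conjugation} shows that
\begin{equation}\label{eq:N}
N(gHg^{-1})=\{h\mid h\circ g\in N(H)\}\quad\text{for all }g\in\Gcal.
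\end{equation}
In particular, $N(H)$ is stable under $h\mapsto h\circ g$ for $g\in H$.

\subsection{The amalgamated structure}

By the theorem of Jung and van der Kulk \cite{Jung,Kulk}, valid over any field, $\Gcal$ is the amalgamated product of $\Acal_2$ and $\Bcal_2$ over their intersection. It follows that $\Scal$ is generated by the two groups
\[U=\{(x+p(y),y)\mid p\in\C[y]\}\quad\text{and}\quad U'=\{(x,y+p(x))\mid p\in\C[x]\}.\]
We call a subgroup \emph{elliptic} if it is conjugate to a subgroup of $\Acal_2$ or of $\Bcal_2$. This is equivalent to fixing a vertex of the Bass--Serre tree, and also to having a bounded orbit on that tree \cite[I.4.3]{Serre}. The H\'enon automorphisms are the elements fixing no vertex.

Let $\sigma=(y,x)$. By \cite[Proposition 4.10]{FP}, every $g\in\Gcal\setminus\Bcal_2$ can be written as
\[g=\tau'\circ\sigma\circ\iota_{\ell-1}\circ\sigma\circ\cdots\circ\iota_1\circ\sigma\circ\tau,\]
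where $\tau,\tau'\in\Bcal_2$ and $\iota_i=(-x+p_i(y),y)$ with $\deg p_i\geq2$. The integer $\ell\geq1$ is the \emph{affine length} of $g$. It is unbounded on every non-elliptic subgroup. We define polynomials $Q_0,\ldots,Q_\ell$ by
\begin{equation}\label{eq:chain}
(Q_1,Q_0)=\tau\quad\text{and}\quad Q_{i+1}=-Q_{i-1}+p_i(Q_i)\quad(1\leq i<\ell),
\end{equation}
and we call them a \emph{chain} for $g$. Each $\varphi_i=(Q_{i+1},Q_i)$ is an automorphism. Moreover, $Q_0$ is a polynomial of degree one in $y$, and $Q_\ell$ is a polynomial of degree one in $g_2$.

\begin{lemma}\label{lem:chain}
Let $0\leq i<\ell$. As a polynomial in $x$ over $\C[y]$, the polynomial $Q_\ell\circ\varphi_i^{-1}$ has degree $m\geq2^{\ell-i-1}$, and its coefficients of $x^m$ and $x^{m-1}$ are constants. Consequently, $g_2$ has degree at least $2^{\ell-1}$ in $x$, with a constant leading coefficient.
\end{lemma}

\begin{proof}
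For $j\geq i$, set $R_j=Q_j\circ\varphi_i^{-1}$ and $m_j=\deg_xR_j$, so that $R_i=y$ and $R_{i+1}=x$. Suppose that $m_{j-1}<m_j$ and that the two top coefficients of $R_j$ are constants. Then the same holds for $p_j(R_j)$, which has degree $m_j\deg p_j\geq2m_j\geq m_{j-1}+2$. Subtracting $R_{j-1}$ does not affect these two coefficients, and the first statement follows by induction. The second one is the case $i=0$, since $\varphi_0$ is triangular.
\end{proof}

We will also use the following known results.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}
\item \textup{\cite[Theorem 2.4]{Lamy}} A non-elliptic subgroup of $\Gcal$ without H\'enon automorphism is Abelian. A solvable subgroup containing a H\'enon automorphism preserves a geodesic line of the Bass--Serre tree.
\item \textup{\cite[Proposition 3.3]{Lamy}} An automorphism fixing pointwise an unbounded subset of the tree has finite order.
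\item \textup{\cite{Kam}} Every finite subgroup of $\Gcal$ is conjugate to a group of linear automorphisms.
\item \textup{\cite[Theorem 3.1]{FM}, \cite[Proposition 4.2]{BS}} A H\'enon automorphism has a fixed point in $\A^2_{\C}$ and preserves no algebraic curve.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:torsion}
A non-elliptic subgroup $\Gamma$ without H\'enon automorphism is an Abelian torsion group. Indeed, each of its elements fixes a vertex and hence, $\Gamma$ being Abelian, the whole $\Gamma$-orbit of this vertex, which is unbounded.
\end{remark}


\section{Rigidity of closed subgroups}\label{section:rigidity}

All results of this section will be deduced from the following statement.

\begin{proposition}\label{prop:key}
Let $H$ be a closed non-elliptic subgroup of $\Gcal$. If the elements of $W(H)$ have no common zero, then $H$ contains $\Scal$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:key}.}

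We need two lemmas. The first one produces new flows in a closed subgroup.

\begin{lemma}\label{lem:leading}
Let $H$ be a closed subgroup of $\Gcal$ and let $h=\sum_{j=0}^mc_j(y)x^j$ be an element of $N(H)$ with $m\geq1$ and $c_m\in\C^*$.
\begin{enumerate}
\item For every $w\in W(H)$, we have $(w^m)'\in W(H)$.
\item If $c_{m-1}\in\C$ and $y\in N(H)$, then $x\in N(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in W(H)$, write $h(x+tw(y),y)=\sum_jt^jh_j(x,y)$, and let $k$ be the largest index such that $h_k$ is nonconstant. We claim that $h_k\in N(H)$.

Set $F_s=\sum_{j\leq k}s^{k-j}h_j$, so that $F_0=h_k$. For $s\neq0$, the polynomial $F_s$ differs by a constant from $s^k\,h\circ g_s$, where $g_s=(x+s^{-1}w(y),y)\in H$. Thus $F_s\in N(H)$ and $D_{F_s}=s^kg_s^*D_h(g_s^*)^{-1}$. Choose $r$ such that $D_h^r$ annihilates $x$, $y$ and $w(y)$. Then $D_{F_s}^r$ annihilates $x$ and $y$ for all $s\neq0$, hence also for $s=0$. Therefore $D_{F_0}$ is locally nilpotent and, for each $t\in\C$, the automorphism $\Phi_{tF_s}$ depends polynomially on $s$. The claim follows from Lemma~\ref{lem:limit}.

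(1). There is nothing to prove if $w$ is constant. Otherwise, $k=m$ and $h_k=c_mw^m$.

(2). We may take $w=1$. Then $k=m-1$ and $h_k=mc_mx+c_{m-1}$.
\end{proof}

The second lemma concerns polynomials in one variable. We postpone its proof to Section~\ref{subsection:subspaces}.

\begin{lemma}\label{lem:subspaces}
Let $W\subseteq\C[y]$ be a vector subspace whose elements have no common zero. Suppose that there are infinitely many integers $m\geq1$ such that $(w^m)'\in W$ for all $w\in W$. Then $W=\C$ or $W=\C[y]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\underline{Step 1.} We have $W(H)=\C$ or $W(H)=\C[y]$.

Since $W(H)\neq0$, the set $N(H)$ contains a nonconstant polynomial $q(y)$, and thus also $q(g_2)$ for every $g\in H$. If $g$ has affine length $\ell\geq1$, then $q(g_2)$ has degree at least $2^{\ell-1}$ in $x$ and a constant leading coefficient, by Lemma~\ref{lem:chain}. As $\ell$ is unbounded on $H$, Lemma~\ref{lem:leading}(1) shows that Lemma~\ref{lem:subspaces} applies to $W(H)$.

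\smallskip
\underline{Step 2.} If $Q_0,\ldots,Q_\ell$ is a chain for some $g\in H$, then all $Q_i$ belong to $N(H)$.

By Step 1, we have $y\in N(H)$, hence $g_2\in N(H)$. So $Q_0$ and $Q_\ell$ belong to $N(H)$. For $i<\ell$, set $H_i=\varphi_iH\varphi_i^{-1}$. If $Q_i\in N(H)$, then \eqref{eq:N} shows that $N(H_i)$ contains $y$ and $Q_\ell\circ\varphi_i^{-1}$. By Lemmas~\ref{lem:chain} and~\ref{lem:leading}(2), it contains $x$, which means that $Q_{i+1}\in N(H)$. We conclude by induction.

\smallskip
\underline{Step 3.} The group $H$ contains $\Scal$.

Take $g\in H$ of affine length at least $3$ and let $i\in\{1,2\}$. By Step 2 and \eqref{eq:chain}, the set $N(H_i)$ contains $x$, $y$ and $-x+p_i(y)$. Hence $H_i$ contains $(x+1,y)$ and
\[\Phi_x\circ\Phi_{-x+p_i(y)}=(x+p_i(y+1)-p_i(y),\,y).\]
Since $\deg p_i\geq2$, the space $W(H_i)$ contains $1$ and a nonconstant polynomial. Step 1, applied to $H_i$, gives $W(H_i)=\C[y]$, that is, $\C[Q_i]\subseteq N(H)$. As this holds for $i=1$ and $i=2$, the set $N(H_1)$ contains both $\C[y]$ and $\C[x]$. So $H_1$ contains $U$ and $U'$, hence $\Scal$. The subgroup $\Scal$ being normal, it is contained in $H$.
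\end{proof}

\subsection{Proof of Lemma \ref{lem:subspaces}.}\label{subsection:subspaces}

If $\dim W=1$, then $W=\C$, so we assume that $\dim W\geq2$. Let $W^k$ be the span of all products of $k$ elements of $W$. Its elements have no common zero. By polarization, $W^k$ is spanned by the powers $w^k$, $w\in W$. Thus there is an infinite set $M$ of integers $m\geq2$ such that
\begin{equation}\label{eq:stability}
F'\in W\quad\text{for all }F\in W^m.
\end{equation}

\underline{Step 1.} There exist $k\geq1$ and a nonzero $G\in W^k$ such that $yG\in W^k$.

The quotients $F/G$, where $F$ and $G\neq0$ belong to the same $W^k$, form a subfield $L\neq\C$ of $\C(y)$, which is generated by the quotients of elements of $W$. We have to show that $L=\C(y)$. Let $m\in M$ and $a\in W^{m-1}$. By \eqref{eq:stability} and the identity
\[a\Big(\frac{w_1}{w_2}\Big)'=\frac{(aw_1)'\,w_2-w_1\,(aw_2)'}{w_2^2},\]
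the derivation $a\frac{d}{dy}$ preserves $L$.

By L\"uroth's theorem, $L=\C(u)$ for some nonconstant $u\in\C(y)$. Let $e$ be the ramification index of $u\colon\PP^1\to\PP^1$ at a point $c\in\C$. Composing $u$ with a M\"obius transformation, we may assume that $u(c)=0$. The order at $c$ of every nonzero element of $L$ is then divisible by $e$. If we choose $a$ with $a(c)\neq0$, then $au'\in L$ has order $e-1$, so that $e=1$. Hence $u$ can only ramify at infinity, and the Riemann--Hurwitz formula yields $2\deg u-2\leq\deg u-1$. Therefore $\deg u=1$.

\smallskip
\underline{Step 2.} The space $W$ has finite codimension in $\C[y]$.

Fix $m\in M$ with $m\geq k+2$. Multiplying $G$ by a power of a nonconstant element of $W$, we get a polynomial $a$ of degree $d\geq1$ such that $a$ and $ya$ belong to $W^{m-1}$. For each nonzero $w\in W$, the polynomials $(aw)'$ and $(yaw)'$ belong to $W$ and have degrees $\deg w+d-1$ and $\deg w+d$. Since $d-1$ and $d$ are coprime, $W$ contains polynomials of every sufficiently large degree.

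\smallskip
\underline{Step 3.} We have $W=\C[y]$.

By Step 2, the spaces $W^{m-1}$ and $W^m$ have finite codimension too. Multiplication defines a linear map
\[W^{m-1}\longrightarrow\Hom_{\C}\big(\C[y]/W,\ \C[y]/W^m\big)\]
from an infinite dimensional space to a finite dimensional one. A nonzero element of its kernel generates an ideal contained in $W^m$. So the largest ideal contained in $W^m$ is generated by some $b\neq0$. For all $F\in\C[y]$, we have $(bF)'\in W$ by \eqref{eq:stability}, and thus
\[ab'F=a\,(bF)'-abF'\in W^m\quad\text{for all }a\in W^{m-1}.\]
As $W^{m-1}$ generates the unit ideal, $W^m$ contains the ideal generated by $b'$. Hence $b$ divides $b'$, i.e.\ $b$ is constant. We obtain $W^m=\C[y]$, and then $W=\C[y]$ by \eqref{eq:stability}. \qed

\subsection{Solvable subgroups without finite orbit.}

We now check that such subgroups lead to the situation of Proposition~\ref{prop:key}. Note that the absence of finite orbits is inherited by subgroups of finite index.

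\begin{lemma}\label{lem:elliptic}
A solvable subgroup $\Gamma$ of $\Gcal$ without finite orbit in $\A^2_{\C}$ is elliptic.
\end{lemma}

\begin{proof}
Suppose that it is not. If $\Gamma$ contains no H\'enon automorphism, set $K=\Gamma$. Otherwise, $\Gamma$ preserves a geodesic line, and we let $K$ be the kernel of its action on that line. In both cases, $K$ is a normal Abelian torsion subgroup. In the first case, this is Remark~\ref{rem:torsion}. In the second one, $K$ is a torsion group by Theorem~\ref{thm:known}(2) and is conjugate to a subgroup of $\Bcal_2$, where every commutator has the form $(x+p(y),y+c)$ and is thus trivial or of infinite order.

By Noetherianity, the set $Z\subseteq\A^2_{\C}$ of fixed points of $K$ is that of a finitely generated, hence finite, subgroup of $K$. By Theorem~\ref{thm:known}(3), we may assume that $Z$ is the origin, the line $\{y=0\}$ or the whole plane. Moreover, $Z$ is $\Gamma$-invariant. The first case is excluded by hypothesis, and the second one would give $\Gamma\subseteq\Bcal_2$. So $K$ is trivial, and $\Gamma$ acts faithfully on a geodesic line. It therefore has a subgroup of index at most $2$ generated by a H\'enon automorphism. The latter has a fixed point in the plane, which is a contradiction.
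\end{proof}

\begin{lemma}\label{lem:no-common-zero}
Let $H$ be a closed subgroup of $\Gcal$ containing a solvable subgroup $\Gamma$ without finite orbit. Then $H$ has a conjugate $H'$ such that the elements of $W(H')$ have no common zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elliptic}, we may assume that $\Gamma\subseteq\Acal_2$ or $\Gamma\subseteq\Bcal_2$. In the first case, the Lie--Kolchin theorem shows that a subgroup of finite index of $\Gamma$ is conjugate to a subgroup of $\Acal_2\cap\Bcal_2$. So we may assume that the group $E=H\cap\Bcal_2$ has no finite orbit.

The group $E$ is the union of the linear algebraic groups $E\cap\Gcal_{\leq d}$. Hence it contains the unipotent part $f_u$ of each of its elements $f$, and $f_u$ has the form $(x+p(y),y+c)$. We will use that homomorphisms of algebraic groups respect unipotent parts. We will also use that a group of affine transformations of a line containing no nontrivial translation is Abelian and fixes a point.

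\underline{Case 1.} Some $f\in E$ satisfies $f_2=y+c$ with $c\neq0$.

Then $f_u=(x+p(y),y+c)$. Choose $q\in\C[y]$ with $q(y+c)-q(y)=p(y)$ and set $\varphi=(y/c,x-q(y))$. We have $\varphi\circ f_u\circ\varphi^{-1}=(x+1,y)$, so that $1\in W(\varphi H\varphi^{-1})$.

\underline{Case 2.} There is no such element.

Then the action of $E$ on the $y$-line has a fixed point. Suppose that the elements of $W(H)$ have a common zero. We can choose such a zero $z$ whose $E$-orbit is finite. Indeed, if $W(H)=0$, we take the fixed point. Otherwise, the set of common zeros is finite, and it is $E$-invariant because $H\cap U$ is normal in $E$.

The stabilizer $E_z$ of the line $\{y=z\}$ has finite index in $E$, so it fixes no point of this line. Hence some $f\in E_z$ acts on it by a nontrivial translation. The same is then true for $f_u$, which must have the form $(x+p(y),y)$ with $p(z)\neq0$. Since $p\in W(H)$, this contradicts the choice of $z$.
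\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem} and Corollary \ref{cor:two-elements}]
Lemma~\ref{lem:no-common-zero} and Proposition~\ref{prop:key} show that (1) implies (2). A closed subgroup containing $\Scal$ is determined by its intersection with $\Dcal\simeq\C^*$. If it is proper, it is thus equal to $\{f\mid\Jac(f)^d=1\}$ for some $d\geq1$, and replacing $d$ by $2d$ shows that it is not maximal. So (2) implies (3). Finally, if $\Gamma$ has a finite orbit $\Delta$, then it is contained in $\Stab(\Delta)$. This is a maximal closed subgroup \cite[Proposition 3.26]{FP}, and it is not conjugate to the transitive groups $\Acal_2$ and $\Bcal_2$. So (3) implies (1).

For the corollary, note that $\Scal$ contains automorphisms of both kinds. Conversely, we apply the theorem to the cyclic group generated by the automorphism without periodic point. In the example, the H\'enon automorphism has Jacobian determinant $-2$, which is not a root of unity.
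\end{proof}

\begin{remark}\label{rem:recover}
Each of the groups $\Acal_2$ and $\Bcal_2$ fixes exactly one vertex of the Bass--Serre tree and is the stabilizer of this vertex. A closed subgroup strictly containing one of them is thus non-elliptic. As it contains $(x+1,y)$ and $\Dcal$, it is equal to $\Gcal$. We recover in this way \cite[Theorem 1(2)]{FP} and the two-dimensional case of \cite{Edo}.
\end{remark}

\subsection{Closed subgroups containing the dilatations.}

The groups $\Acal_2$ and $\Bcal_2$ contain $\Dcal$. Since $\Gcal$ acts infinitely transitively on the plane, any finite set can be moved into the line $\{x=0\}$, so that each $\Stab(\Delta)$ contains a conjugate of $\Dcal$. The first statement of Theorem~\ref{second-theorem} therefore follows from the next result.

\begin{proposition}\label{prop:dilatations}
A proper closed subgroup $H$ of $\Gcal$ containing $\Dcal$ is elliptic or has a finite orbit in $\A^2_{\C}$.
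\end{proposition}

\begin{proof}
Assume that $H$ is not elliptic. As $\Scal$ and $\Dcal$ generate $\Gcal$, Proposition~\ref{prop:key} shows that the elements of $W(H)$ have a common zero $z$. We will prove that the orbit of the point $P=(0,z)$ is finite.

Write $d_s=(sx,y)$ and let $g\in H$. The map $k_s=g^{-1}\circ d_{1+s}\circ g$ depends polynomially on $s$, and $k_s\equiv\id+sV_g$ modulo $s^2$, where
\[V_g=(V_{g,1},V_{g,2})=\frac{g_1}{\Jac(g)}\Big(\frac{\partial g_2}{\partial y},-\frac{\partial g_2}{\partial x}\Big)\]
is the pull-back of the vector field $x\partial_x$ by $g$. Thus $d_s^{-1}\circ k_s\circ d_s$ is again polynomial in $s$, and its value at $s=0$ is $(x+V_{g,1}(0,y),y)$. By Lemma~\ref{lem:limit}, we get $V_{g,1}(0,y)\in W(H)$, hence $V_{g,1}(P)=0$. So the vectors $V_g(P)$, $g\in H$, all lie on one line through the origin.

Fix $f\in H\setminus\Bcal_2$. For each $g\in H$, the differential of $g$ at $P$ sends $V_g(P)$ and $V_{f\circ g}(P)$ to $V_{\id}(g(P))$ and $V_f(g(P))$, respectively. Consequently, the nonzero polynomial
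\[\det(V_{\id},V_f)=-\frac{xf_1}{\Jac(f)}\,\frac{\partial f_2}{\partial x}\]
vanishes on the orbit $H\cdot P$. If this orbit were infinite, the one-dimensional part of its Zariski closure would be an $H$-invariant curve. But $H$ is not a torsion group, so it contains a H\'enon automorphism by Remark~\ref{rem:torsion}. This contradicts Theorem~\ref{thm:known}(4).
\end{proof}


\section{Infinitely transitive maximal closed subgroups}\label{section:new}

We now turn to the second statement of Theorem~\ref{second-theorem}. The construction relies on two classical results about the free associative algebra $K\langle x,y\rangle$ over a field $K$.

\begin{theorem}\label{thm:free}\hfill
\begin{enumerate}
\item \textup{(Czerniakiewicz \cite{Cz}, Makar-Limanov \cite{ML})} Every $f\in\Aut(\A^2_K)$ is the abelianization of a unique automorphism $\hat f=(\hat f_1,\hat f_2)$ of $K\langle x,y\rangle$.
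\item \textup{(Dicks \cite{Dicks})} A pair $(u,v)$ of elements of $K\langle x,y\rangle$ defines an automorphism if and only if $uv-vu=c\,(xy-yx)$ for some $c\in K^*$.
\end{enumerate}
\end{theorem}

By the first statement, $\Gcal$ acts on the pairs $\mu=(X,Y)\in\Mat_n(\C)^2$ through
\[f\cdot\mu=\big(\hat f_1(X,Y),\hat f_2(X,Y)\big).\]
For $n=1$, this is the usual action on the plane. We write $\chi(\mu)=\det(z-Y)\in\C[z]$.

\begin{definition}\label{def:isospectral}
Two pairs $\mu$ and $\mu'$ are \emph{isospectral}, written $\mu\sim\mu'$, if $\chi(g\cdot\mu)=\chi(g\cdot\mu')$ for all $g\in\Gcal$. A pair $\mu$ is \emph{prime} if its $\Scal$-orbit contains a pair $(X,Y)$ such that $\det(z-Y-sX)$ is irreducible in $\C[s,z]$.
\end{definition}

Isospectrality is a $\Gcal$-invariant equivalence relation whose classes are Zariski closed. It suffices to test it on the elements of $\Scal$, because $\Dcal$ does not change the second matrix. Simultaneously conjugate pairs are isospectral, and pairs of different sizes are not. For $n=1$, all pairs are prime and isospectrality is equality.

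\subsection{Stabilizers of isospectrality classes are closed.}

The map $f\mapsto\hat f$ is not a morphism of ind-groups (see \cite{FK}), so the next statement requires an argument.

\begin{proposition}\label{prop:closed}
For all $\mu,\mu'\in\Mat_n(\C)^2$, the set $C=\{f\in\Gcal\mid f\cdot\mu\sim\mu'\}$ is closed.
\end{proposition}

\begin{proof}
Let $V$ be an irreducible component of $\Gcal_{\leq d}$ and let $\nu\colon\widetilde V\to V$ be its normalization. The inclusion $V\subseteq\Gcal$ defines an automorphism $F$ of the plane over the field $\C(V)$, and the coefficients of $F$ and of $F^{-1}$ are regular functions on $V$. By Lemma~\ref{lem:valuation} below, the coefficients of $\hat F$ and of $\hat F^{-1}$ have no pole along any prime divisor of $\widetilde V$. They are thus regular on $\widetilde V$.

Evaluating $\hat F$ at a point $v\in\widetilde V$, we get an automorphism of $\C\langle x,y\rangle$, which must be the unique lift of $\nu(v)$. Hence $v\mapsto\nu(v)\cdot\mu$ is a morphism from $\widetilde V$ to $\Mat_n(\C)^2$, and $\nu^{-1}(C\cap V)$ is closed. Since $\nu$ is finite and surjective, $C\cap V$ is closed as well.
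\end{proof}

We have used the following auxiliary consequence of Dicks' theorem, for which we include a proof.

\begin{lemma}\label{lem:valuation}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$. If $f\in\Aut(\A^2_K)$ has its coefficients in $R$, then so does $\hat f$.
\end{lemma}

\begin{proof}
For a nonconstant $u\in K\langle x,y\rangle$, choose $\lambda\in K^*$ such that $u^\circ=\lambda(u-u(0,0))$ has coefficients in $R$ and a nonzero reduction $\bar u\in\kappa\langle x,y\rangle$. The element $\bar u$ is nonconstant and is well defined up to a scalar. Say that $u$ is \emph{good} if $\bar u\in\kappa[v]$ for some component $v$ of an automorphism of $\kappa\langle x,y\rangle$.

We claim that if one component of an automorphism $(u_1,u_2)$ of $K\langle x,y\rangle$ is good, say $u_1$, then so is the other. By Theorem~\ref{thm:free}(2), we have $u_1^\circ u_2^\circ-u_2^\circ u_1^\circ=c\,(xy-yx)$, and necessarily $c\in R$. If $c$ is a unit, the same theorem over $\kappa$ shows that $(\bar u_1,\bar u_2)$ is an automorphism, and $u_2$ is good. Otherwise, $\bar u_1$ and $\bar u_2$ commute. Applying an automorphism of $\kappa\langle x,y\rangle$, we may assume that $\bar u_1=r(x)$ for a nonconstant polynomial $r$. For $j\geq1$, identify the span of the monomials $x^{a_0}yx^{a_1}\cdots yx^{a_j}$ with $\kappa[x_0,\ldots,x_j]$. Taking the commutator with $r(x)$ acts on it as the multiplication by $r(x_0)-r(x_j)$, which is injective. Hence $\bar u_2\in\kappa[x]$, and the claim is proved.

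By the theorem of Jung and van der Kulk, one can pass from $(x,y)$ to $\hat f$ through finitely many automorphisms, changing only one component at each step. So each component $u=\hat f_i$ is good. In particular, the abelianization of $\bar u$ is nonzero, i.e.\ some coefficient of $\lambda(f_i-f_i(0,0))$ is a unit of $R$. As $f_i$ has its coefficients in $R$, we get $\lambda^{-1}\in R$. Therefore $\hat f_i=f_i(0,0)+\lambda^{-1}u^\circ$ has its coefficients in $R$.
\end{proof}

\subsection{Prime pairs can be moved independently.}

Consider a tuple of pairs $(X_i,Y_i)_{1\leq i\leq k}$, possibly of different sizes. We call it \emph{separated} if the spectra of the $X_i$ are pairwise disjoint and if the same holds for the $Y_i$.

\begin{lemma}\label{lem:separation}
If $\mu_1,\ldots,\mu_k$ are prime and pairwise non-isospectral, then $(g\cdot\mu_i)_i$ is separated for some $g\in\Scal$.
\end{lemma}

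\begin{proof}
Choose $g_i\in\Scal$ such that $g_i\cdot\mu_i$ satisfies the irreducibility condition of Definition~\ref{def:isospectral}. For $i\neq j$, choose $g_{ij}\in\Scal$ with $\chi(g_{ij}\cdot\mu_i)\neq\chi(g_{ij}\cdot\mu_j)$. Consider the finitely many curves
\[s\longmapsto a\circ(x,y+sx)\circ b,\]
where $a\in\{\id,(y,-x)\}$ and where $b$ is one of the $g_i$ or of the $g_{ij}$. There is a map
\[\psi\colon\C^r\to\Scal,\qquad t\longmapsto e_1(t_1)\circ\cdots\circ e_r(t_r),\]
with each $e_l(s)$ of the form $(x+sp_l(y),y)$ or $(x,y+sp_l(x))$, from which each of these curves is obtained by fixing all parameters but one. Indeed, such a map exists for each single curve because $U$ and $U'$ generate $\Scal$, and it suffices to concatenate them.

Write $\psi(t)\cdot\mu_i=(X_i(t),Y_i(t))$. The polynomials $\det(z-Y_i(t))\in\C[t_1,\ldots,t_r,z]$ are monic in $z$. They are irreducible, since a factorization would restrict to a factorization along the curve with $a=\id$ and $b=g_i$. They are pairwise distinct, since the $g_{ij}$ are values of $\psi$. Their pairwise resultants with respect to $z$ are therefore nonzero polynomials in $t$. Using $a=(y,-x)$, we get the same conclusion for the polynomials $\det(z-X_i(t))$. We take $g=\psi(t)$, where $t$ is a point at which none of these resultants vanishes.
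\end{proof}

The use of the Chinese remainder theorem in the next proof comes from \cite{Kuy}.

\begin{proposition}\label{prop:transitivity}
Let $\mu_1,\ldots,\mu_k$ be prime and pairwise non-isospectral, and let $\mu_i'\in\Scal\cdot\mu_i$ be pairwise non-isospectral too. Then there exists $g\in\Scal$ such that $g\cdot\mu_i=\mu_i'$ for all $i$.
\end{proposition}

\begin{proof}
We start with an observation. If the matrices $Y_i$ have pairwise disjoint spectra and if $p_1,\ldots,p_k$ are arbitrary polynomials, then some polynomial $p$ is congruent to $p_i$ modulo the characteristic polynomial of $Y_i$ for every $i$. Hence the single automorphism $(x+p(y),y)$ sends $(X_i,Y_i)_i$ to $(X_i+p_i(Y_i),Y_i)_i$. The same holds with the two matrices exchanged.

By Lemma~\ref{lem:separation}, we may assume that both tuples $(\mu_i)_i$ and $(\mu_i')_i$ are separated. Inserting identity factors if necessary, write
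\[\mu_i'=(e_{i,r}\circ\cdots\circ e_{i,1})\cdot\mu_i,\]
where $e_{i,j}\in U$ for odd $j$ and $e_{i,j}\in U'$ for even $j$. We show by induction on $j$ that there are translations $\tau_i$, depending on $j$, such that the tuple
\[\big((\tau_i\circ e_{i,j}\circ\cdots\circ e_{i,1})\cdot\mu_i\big)_i\]
is separated and lies in the $\Scal$-orbit of $(\mu_i)_i$. This is clear for $j=0$. Suppose that it holds for some $j<r$ and, by symmetry, that the $e_{i,j+1}$ belong to $U$. Then $\tau_i\circ e_{i,j+1}\circ\tau_i^{-1}=(x+p_i(y),y)$ for some $p_i$. By the observation, we can simultaneously apply $(x+p_i(y)+c_i,y)$ to the $i$-th pair, with arbitrary constants $c_i$. For general $c_i$, the resulting tuple is separated, and it has the required form.

Write $\mu_i'=(X_i',Y_i')$. For $j=r$, we have reached a separated tuple $(X_i'+a_i,Y_i'+b_i)_i$ with $a_i,b_i\in\C$. Two more applications of the observation lead to $(X_i',Y_i'+b_i)_i$ and then to $(X_i',Y_i')_i$.
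\end{proof}

\subsection{The groups $\Mcal_{n,k}$.}

For $n\geq3$, let $\rho_n=(X,Y)$ be the pair defined on the standard basis $v_1,\ldots,v_n$ of $\C^n$ by
\[Xv_i=0,\quad Yv_i=v_{i+1}\quad(i<n),\qquad Xv_n=v_1,\quad Yv_n=0.\]
We have $\det(z-Y-sX)=z^n-s$, so that $\rho_n$ is prime. Conjugation by the diagonal matrix with entries $t,t^2,\ldots,t^n$ sends $(X,Y)$ to $(t^{1-n}X,tY)$. The class of $\rho_n$ is thus fixed by the torus
\[T_n=\{(t^{1-n}x,ty)\mid t\in\C^*\}.\]
Since $n\geq3$, the Jacobian determinant maps $T_n$ onto $\C^*$, i.e.\ $\Gcal=\Scal\circ T_n$. Consequently, the set $\Omega_n$ of isospectrality classes of the pairs in $\Scal\cdot\rho_n$ is stable under the whole group $\Gcal$. It is infinite, because the pairs $(X,Y+c)$, $c\in\C$, are pairwise non-isospectral.

\begin{definition}
For $n\geq3$ and $k\geq1$, we choose a subset $\Delta\subset\Omega_n$ with $k$ elements and set
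\[\Mcal_{n,k}=\{f\in\Gcal\mid f\cdot\Delta=\Delta\}.\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{second-theorem}(2)]
Set $\Mcal=\Mcal_{n,k}$ and $\Omega=\A^2_{\C}\sqcup\Omega_3\sqcup\Omega_4\sqcup\cdots$. Proposition~\ref{prop:transitivity} yields the following property.
\begin{itemize}
\item[$(\ast)$] Every injection from a finite subset of $\Omega$ to $\Omega$ that respects this partition is the restriction of an element of $\Scal$.
\end{itemize}

\underline{Closedness.} If $\mu_1,\ldots,\mu_k$ represent the elements of $\Delta$, then
\[\Mcal=\bigcap_i\bigcup_j\{f\in\Gcal\mid f\cdot\mu_i\sim\mu_j\},\]
which is closed by Proposition~\ref{prop:closed}.

\underline{Maximality.} As in \cite[Proposition 3.26]{FP}, this is a formal consequence of infinite transitivity. The group $\Mcal$ is proper, since $\Gcal$ is transitive on the infinite set $\Omega_n$. Let $H$ be a subgroup containing $\Mcal$ and some $f\notin\Mcal$, and set $j=|\Delta\cap f\cdot\Delta|<k$. By $(\ast)$, the group $\Mcal$ is transitive on the $k$-subsets of $\Omega_n$ meeting $\Delta$ in exactly $j$ points. Hence, whenever the orbit $H\cdot\Delta$ contains a $k$-subset, it contains all $k$-subsets meeting it in exactly $j$ points. Now, two $k$-subsets with $k-1$ common points both meet a suitable third one in exactly $j$ points: take $j$ of their common points and $k-j$ points outside their union. Exchanging one point at a time, we see that $H$ is transitive on the $k$-subsets of $\Omega_n$. As it contains the stabilizer of $\Delta$, it is equal to $\Gcal$.

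\underline{Conjugacy classes.} By $(\ast)$, the group $\Mcal$ acts infinitely transitively on $\A^2_{\C}$, which is not the case for $\Acal_2$, for $\Bcal_2$ or for the stabilizer of a nonempty finite subset of the plane. By $(\ast)$ again, $\Delta$ is the only finite orbit of $\Mcal$ in $\Omega$. The integers $n$ and $k$ are therefore determined by the conjugacy class of $\Mcal$.
\end{proof}

\begin{remark}
Taking $\Gamma=\Mcal_{n,k}$ shows that the solvability assumption cannot be removed from Theorem~\ref{main-theorem}. Moreover, $\Mcal_{n,1}$ contains a conjugate of $T_n$. In Proposition~\ref{prop:dilatations}, the group $\Dcal$ can thus not be replaced by an arbitrary torus on which the Jacobian determinant is surjective.
\end{remark}

\end{document}
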